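\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{introA}{Theorem~\ref{thm:main}}
\newtheorem*{introB}{Corollary~\ref{cor:canonical}}
\newtheorem*{introC}{Corollary~\ref{cor:depth}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
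\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\title{Counting laminations of free-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dowdall, Guerch, Gupta, Mutanguha and Uyanik showed that the mapping torus of a free group automorphism determines the poset of its attracting lamination orbits, and that the depth of this poset is a commensurability invariant. We give a short proof. The number of orbits is an invariant because the cohomology of the mapping torus detects invariant free factor systems. The order is then recovered by counting orbits in subgroups. The argument also shows that every nonattracting subgroup system is canonical.
\end{abstract}

\section{Introduction}

Let $\FF$ be a nontrivial free group of finite rank, and let $\Phi$ be an automorphism in the class $\phi\in\Out(\FF)$. Groups of the form
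\[ M(\phi)=\langle \FF,t \mid txt^{-1}=\Phi(x) \text{ for } x\in\FF\rangle \]
are called \emph{free-by-cyclic}, and $M(\phi)$ is the \emph{mapping torus} of the \emph{monodromy} $\phi$. A single group can have infinitely many essentially different monodromies, so one would like to know what they have in common. They are known to share atoroidality \cite{Bri}, irreducibility \cite{DKL,Mut21}, and polynomial growth together with its degree \cite{Mac,Mut24}.

Exponential growth is recorded by the finite set $\cL^+(\phi)$ of \emph{attracting laminations} of Bestvina--Feighn--Handel \cite{BFH}. This set is ordered by inclusion, and its $\phi$-orbits form a quotient poset $\cL^+_\phi$. The \emph{depth} $\delta(\phi)$ is the largest size of a chain. Mutanguha asked whether the mapping torus determines the depth \cite{Mut24}. Dowdall, Guerch, Gupta, Mutanguha and Uyanik proved that it determines the whole poset of orbits \cite[Theorem~6.3]{DGGMU}. Our purpose is to give a simpler proof of their theorem.

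\begin{introA}
Let $\phi\in\Out(\FF)$ and $\psi\in\Out(\FF')$. Every isomorphism $\theta\colon M(\phi)\to M(\psi)$ induces an order-isomorphism $\theta_*\colon\cL^+_\phi\to\cL^+_\psi$, compatibly with composition.
\end{introA}

A lamination orbit $[\Lambda]$ has a nonattracting subgroup system and a supporting subgroup system. Their mapping tori are families $\cM[\Lambda]$ and $\cH[\Lambda]$ of subgroups of $M(\phi)$. The full statement in \cite{DGGMU} includes that the families $\cH[\Lambda]$ do not depend on the monodromy. For $\cM[\Lambda]$ this is proved there when $[\Lambda]$ is maximal and $M(\phi)$ has no cyclic splitting, and the general case is left open. We obtain both statements for all orbits.

\begin{introB}
For every $[\Lambda]\in\cL^+_\phi$, the isomorphism $\theta$ sends $\cM[\Lambda]$ to $\cM(\theta_*[\Lambda])$ and $\cH[\Lambda]$ to $\cH(\theta_*[\Lambda])$.
\end{introB}

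We also recover \cite[Corollary~5.7]{DGGMU}.

\begin{introC}
The depth $\delta(\phi)$ is a commensurability invariant of $M(\phi)$.
\end{introC}

The same is asserted in \cite[Corollary~6.4]{DGGMU} for the \emph{depth spectrum}, the set of sizes of maximal chains. That assertion is false as stated: Example~\ref{ex:spectrum} is a group with spectrum $\{3\}$ that has an index two subgroup with spectrum $\{2,3\}$. Corollary~\ref{cor:depth} includes a replacement.

\subsection{Contrasting the original proof}

To our knowledge, the proof in \cite{DGGMU} is the only earlier one. It gives a group-theoretic description of the subgroups attached to individual laminations. For the maximal laminations of a group without cyclic splittings, it uses relative JSJ decompositions, the Nielsen--Thurston classification, the polynomially growing subgroups, and actions on topological trees. One recursion then produces a canonical filtration, which gives the depth. A second recursion along the filtration gives the order.

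None of these steps appears below. We keep two tools that \cite{DGGMU} also relies on, namely relative train tracks and the nonattracting subgroup systems of Handel--Mosher \cite{HM}. We add a theorem of Dicks--Dunwoody on projective modules \cite{DD}. These tools concern one automorphism, or the free group alone, and none of them compares two monodromies. No result of \cite{DGGMU} is assumed.

\subsection{Sketch of key ideas}

Suppose $\GG=\FF\rtimes_\phi\ZZ=\FF'\rtimes_\psi\ZZ$. Taking normalizers in $\GG$ matches the invariant malnormal subgroup systems of $\FF$ with those of $\FF'$. This matching preserves free factor systems, because they are characterized by the vanishing of an $\Ext^2$ over $\ZZ\GG$ (\S\ref{sec:systems}).

It follows that $\phi$ and $\psi$ have the same \emph{number} of lamination orbits (\S\ref{sec:number}). Indeed, a maximal invariant free factor system carries all the orbits or all but one, according to whether $\GG$ has a cyclic splitting relative to it. We can therefore induct on rank.

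Now apply this to subgroups. Every invariant malnormal system $\cA$ carries a set $D(\cA)$ of orbits whose size is the same for both monodromies. Sizes detect inclusions, since
\[ D(\cA)\subseteq D(\cB)\iff |D(\cA\wedge\cB)|=|D(\cA)|. \]
The sets $D(\cA)$ are exactly the down-sets of $\cL^+_\phi$ (\S\ref{sec:nonattracting}), and a finite poset is determined by its down-sets (\S\ref{sec:poset}). Three standard lemmas on the laminations of one automorphism are proved in Appendix~\ref{app}.

Several ingredients are borrowed. The idea of studying laminations through the mapping tori of nonattracting systems comes from \cite{DGGMU}. Lemma~\ref{lem:approx} and Proposition~\ref{prop:na}(1) are Lemmas~2.19 and~3.4 there, Lemma~\ref{lem:restrict} overlaps with Proposition~2.17, and Proposition~\ref{prop:systems} is a variant of Lemmas~2.10--2.13. Passing between fibers through subgroups of Euler characteristic zero, and relating cyclic splittings to invariant free splittings, are ideas we take from Mutanguha \cite{Mut21,Mut24}. The comparison of top strata is modelled on the pairing of attracting and repelling laminations \cite[Lemma~3.2.4]{BFH}. Proposition~\ref{prop:ffs} is a relative form of Bieri's dimension argument for extensions \cite[Theorem~5.5]{Bie}. What we add is the cohomological detection of invariant free factor systems and the reduction of the poset to a count.

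\section{Preliminaries}\label{sec:prelim}

\subsection{Subgroup systems}\label{subsec:ss}

Fix a Cayley tree $T$ of $\FF$. Let $\partial^2\FF$ be the space of unoriented lines in $T$, where the lines through a given segment form a basic open set. A nontrivial finitely generated subgroup $A$ has a minimal subtree $T_A$. Its lines form the subspace $\partial^2A$, in which the axes of elements of $A$ are dense. If $B$ is another such subgroup, then $A\cap B$ is finitely generated, $\partial A\cap\partial B=\partial(A\cap B)$, and $A\cap xBx^{-1}\neq1$ for only finitely many double cosets $AxB$. These facts follow from fiber products of graphs \cite{Sta}.

A \emph{malnormal system} $\cA$ is a union of finitely many conjugacy classes of nontrivial, finitely generated, self-normalizing subgroups of $\FF$, in which distinct members intersect trivially. We allow $\emptyset$ and $\{\FF\}$. The trees $T_A$ with $A\in\cA$ form a locally finite family, and distinct ones have uniformly bounded overlap. Hence
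\[ \partial^2\cA=\bigsqcup_{A\in\cA}\partial^2A \]
is closed in $\partial^2\FF$, and each $\partial^2A$ is open and closed in it. We say that $\cA$ \emph{carries} the subsets of $\partial^2\cA$.

Write $\cA\sqsubseteq\cB$ if each member of $\cA$ lies in a member of $\cB$. The nontrivial intersections $A\cap B$ with $A\in\cA$ and $B\in\cB$ form the greatest lower bound $\cA\wedge\cB$, and
\begin{equation}\label{eq:meet}
\partial^2(\cA\wedge\cB)=\partial^2\cA\cap\partial^2\cB .
\end{equation}
A \emph{free factor system} is the set of nontrivial vertex stabilizers for an action of $\FF$ on a simplicial tree with trivial edge stabilizers. It is a malnormal system, and chains of free factor systems have bounded length.

\subsection{Free-by-cyclic groups and fibrations}

A \emph{fibration} of a group $\GG$ is a surjection $\pi\colon\GG\to\ZZ$ whose kernel $\FF$, the \emph{fiber}, is a nontrivial free group of finite rank. Choose $t$ with $\pi(t)=1$ and let $\Phi\in\phi$ be conjugation by $t$, so that $\GG=M(\phi)$. Conjugation extends the actions of $\FF$ on $\partial\FF$ and $\partial^2\FF$ to $\GG$. A malnormal system is \emph{invariant} if it is closed under conjugation in $\GG$. The following observation will be used repeatedly.
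\begin{equation}\label{eq:orbits}
\text{If a $\GG$-set has finitely many $\FF$-orbits, then every stabilizer has nonzero image under $\pi$.}
\end{equation}
Suppose that $H\le\GG$, that $\pi(H)\neq0$, and that $H\cap\FF$ is nontrivial and finitely generated. Then a positive multiple of the restriction of $\pi$ is a fibration of $H$, which we denote by $\pi_H$. By \eqref{eq:orbits}, this applies to the normalizer $N_\GG(A)$ of any member $A$ of an invariant malnormal system. Its fiber is $A$.

\subsection{Attracting laminations}

A line $\ell$ is \emph{birecurrent} if for every segment $\sigma\subset\ell$ and every ray $\rho\subset\ell$, some $x\in\FF$ has $x\sigma\subset\rho$. It is \emph{generic} if moreover it is not an axis and its image in $\FF\backslash\partial^2\FF$ has a neighborhood $V$ such that, for some $k\ge1$, the sets $\phi^{kn}(V)$ form a decreasing neighborhood basis. An \emph{attracting lamination} is a set $\Lambda=\overline{\FF\ell}$ with $\ell$ generic, and there are finitely many of them \cite[\S3.1]{BFH}.

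We identify the $\phi$-orbit $[\Lambda]$ with its union $\overline{\GG\ell}$. Since $\Lambda$ has a dense $\FF$-orbit, $[\Lambda]\subseteq[\Lambda']$ holds exactly when $\Lambda$ lies in some $\phi^i(\Lambda')$. So $\cL^+_\phi$ is a set of closed $\GG$-invariant subsets of $\partial^2\FF$, ordered by inclusion. We also denote it by $\cL(\pi)$.

Suppose $g\in\GG$ fixes $X\in\partial\FF$. Choose a continuous map $h\colon T\to T$ with $h(xp)=gxg^{-1}h(p)$ for all $x\in\FF$. It is a quasi-isometry, so it sends a ray $[o,X)$ into a bounded neighborhood of itself. As in \cite{GJLL}, call $X$ \emph{attracting} for $g$ if
\[ d(o,h(p))-d(o,p)\to+\infty\quad\text{as $p\to X$ along the ray.} \]
Quasi-isometric embeddings of trees coarsely preserve rays and the order along them. So this condition is independent of the tree and of $h$, and it passes to positive powers of $g$. For the same reason it can be tested in any finitely generated subgroup $A$ that is normalized by $g$ and has $X\in\partial A$. By bounded cancellation, $X$ has arbitrarily small open neighborhoods $U_X$ for which the sets $g^nU_X$ form a decreasing neighborhood basis.

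A line $\ell$ is \emph{expanding} if it is birecurrent and its ends $X,Y$ are both attracting for some $g$ with $\pi(g)>0$. The lines joining $U_X$ to $U_Y$ then form a neighborhood $U$ of $\ell$, called a \emph{basin}, and the sets $g^nU$ shrink to $\ell$.

For $1\ne a\in\FF$, let $L(a)$ be the preimage in $\partial^2\FF$ of the set of accumulation points, in $\FF\backslash\partial^2\FF$, of the axes of $\Phi^n(a)$ as $n\to+\infty$. This set is closed and $\GG$-invariant. If $a$ lies in a member of an invariant malnormal system, then that system carries $L(a)$.

The next three lemmas are proved in Appendix~\ref{app}.

\begin{lem}\label{lem:expanding}
The attracting laminations are exactly the sets $\overline{\FF\ell}$ with $\ell$ expanding.
\end{lem}

\begin{lem}\label{lem:restrict}
Let $H\le\GG$ be either the normalizer of a member of an invariant malnormal system, or a subgroup of finite index. The expanding lines for $\pi_H$ are the expanding lines for $\pi$ that lie in $\partial^2(H\cap\FF)$.
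\end{lem}

\begin{lem}\label{lem:approx}
Every $[\Lambda]\in\cL(\pi)$ equals $L(a)$ for some $a\in\FF$.
\end{lem}

For an invariant malnormal system $\cA$, let $D(\cA)\subseteq\cL(\pi)$ be the set of orbits that it carries. Let $A_1,\dots,A_s$ represent the $\GG$-orbits in $\cA$, and put $H_i=N_\GG(A_i)$. As $\partial^2\cA$ is the topological disjoint union of the sets $\partial^2A$, closures of $\GG$-orbits in $\partial^2\cA$ correspond bijectively to closures of $H_i$-orbits in the various $\partial^2A_i$. Lemmas~\ref{lem:expanding} and~\ref{lem:restrict} therefore give
\begin{equation}\label{eq:count}
|D(\cA)|=\sum_{i=1}^s|\cL(\pi_{H_i})| .
\end{equation}

\subsection{Relative train tracks}

We use the following facts when $\FF$ is nonabelian.
\begin{enumerate}
\item[(T1)] Given an invariant free factor system $\cA$, there is a relative train track map $f\colon\Gamma\to\Gamma$ for $\phi$ with the following properties. The graph $\Gamma$ has no vertex of valence one. It has a filtration $\emptyset=\Gamma_0\subset\dots\subset\Gamma_K=\Gamma$ by invariant subgraphs, each representing an invariant free factor system, and one of them represents $\cA$. The transition matrix of each stratum $E_r=\overline{\Gamma_r\setminus\Gamma_{r-1}}$ is zero, or a permutation matrix, or irreducible with spectral radius greater than $1$. In the last case $E_r$ is called \emph{EG}. See \cite[Lemma~2.6.7]{BFH} and \cite[Theorem~2.19]{FH}.
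\item[(T2)] Assigning to a lamination orbit the highest stratum that it crosses is a bijection from $\cL(\pi)$ to the set of EG strata \cite[Lemmas~3.1.9--3.1.13]{BFH}.
\item[(T3)] Let $E_r$ be EG. The tightened image $f_\#(\gamma)$ of an $r$-legal path or circuit $\gamma$, such as an edge of $E_r$, is again $r$-legal, and the tightening cancels no edge of $E_r$ \cite[Lemma~5.8]{BH}.
\end{enumerate}

\section{Subgroup systems associated to attracting laminations}\label{sec:nonattracting}

\begin{theo}[{Handel--Mosher \cite[Part~III, Theorem~F and Proposition~1.4]{HM}}]\label{thm:HM}
Let $\ell$ be a generic line. For every sufficiently divisible $m\ge1$ there is a $\Phi^m$-invariant malnormal system $\cA_{\mathrm{na}}$ with the following property. An element $a\neq1$ lies in a member of $\cA_{\mathrm{na}}$ if and only if the axes of $\Phi^{mn}(a)$ do not converge to $\ell$ in $\FF\backslash\partial^2\FF$ as $n\to+\infty$.
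\end{theo}

Write $[\Lambda]=\overline{\GG\ell}$ with $\ell$ expanding for $g$, and take $m$ divisible by $\pi(g)$. The \emph{nonattracting system} of $[\Lambda]$ is the invariant malnormal system
\[ \cN[\Lambda]=\bigwedge_{i=0}^{m-1}\Phi^{-i}(\cA_{\mathrm{na}}). \]
A forward $\phi^m$-orbit that accumulates on $\ell$ enters the image of a basin, and then it converges to $\ell$. Consequently, for $a\ne1$,
\begin{equation}\label{eq:na}
a\text{ lies in a member of }\cN[\Lambda]\iff[\Lambda]\nsubseteq L(a).
\end{equation}

\begin{prop}\label{prop:na}
Let $[\Lambda],[\Lambda']\in\cL(\pi)$.
\begin{enumerate}
\item $\cN[\Lambda]$ carries $[\Lambda']$ if and only if $[\Lambda]\nsubseteq[\Lambda']$.
\item $\cN[\Lambda]$ is the largest invariant malnormal system that does not carry $[\Lambda]$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose $[\Lambda]\nsubseteq[\Lambda']$, and write $[\Lambda']=L(a)$ by Lemma~\ref{lem:approx}. By \eqref{eq:na}, $a$ lies in a member of $\cN[\Lambda]$, so $\cN[\Lambda]$ carries $L(a)$. For the converse it suffices to show that $\cN[\Lambda]$ does not carry $\ell$. If $\ell\in\partial^2N$ with $N\in\cN[\Lambda]$, then some $a\in N$ has its axis in a basin of $\ell$. Hence $\ell\in L(a)$, contrary to \eqref{eq:na}.

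(2) Suppose $\cA$ is invariant and does not carry $[\Lambda]$, and let $A\in\cA$. By \eqref{eq:na}, every nontrivial element of $A$ lies in a member of $\cN[\Lambda]$. Since axes are dense, $\cN[\Lambda]$ carries $\partial^2A$. The boundaries of its members are disjoint, so $\partial A\subseteq\partial N$ for a single member $N$. Then $A$ normalizes $N$, and so $A\le N$.
\end{proof}

A \emph{down-set} of a poset is a subset that is closed under passing to smaller elements.

\begin{coro}\label{cor:downsets}
As $\cA$ ranges over the invariant malnormal systems, $D(\cA)$ ranges over all down-sets of $\cL(\pi)$.
\end{coro}

\begin{proof}
Clearly $D(\cA)$ is a down-set. Given a down-set $I$, let $\cA$ be the meet of the systems $\cN[\Lambda]$ with $[\Lambda]\notin I$, the empty meet being $\{\FF\}$. Then $D(\cA)=I$ by \eqref{eq:meet} and Proposition~\ref{prop:na}(1).
\end{proof}

\section{Invariant subgroup systems of the fiber}\label{sec:systems}

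We describe the invariant malnormal systems, and the free factor systems among them, without reference to the fibration.

\subsection{Malnormal systems are canonical}

\begin{lem}\label{lem:fiber}
If $H\le\GG$ is free-by-cyclic, then $\pi(H)\neq0$, and $H\cap\FF$ is nontrivial and finitely generated.
\end{lem}

\begin{proof}
We use Milnor's argument \cite{Mil}. The group $H$ is noncyclic, and it is the fundamental group of a finite aspherical $2$-complex of Euler characteristic zero. So $H$ is not free, and both $\pi(H)$ and $A=H\cap\FF$ are nontrivial. Consider the infinite cyclic cover with fundamental group $A$. Its rational homology groups are finitely generated $\QQ[s^{\pm1}]$-modules, and the alternating sum of their ranks is zero. Now $H_0=\QQ$ has rank zero, and $H_2=0$ because $A$ is free. Hence $H_1(A;\QQ)$ is a finitely generated torsion module. It thus has finite dimension over $\QQ$, so $A$ has finite rank.
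\end{proof}

\begin{defi}
A \emph{suspension system} of $\GG$ is a union $\cH$ of finitely many conjugacy classes of self-normalizing free-by-cyclic subgroups, in which distinct members have cyclic (possibly trivial) intersection. These systems are ordered by $\sqsubseteq$ as in \S\ref{subsec:ss}. Put $\cH_\FF=\{H\cap\FF : H\in\cH\}$.
\end{defi}

\begin{prop}\label{prop:systems}
The map $\cH\mapsto\cH_\FF$ is an order-isomorphism from the suspension systems of $\GG$ to the invariant malnormal systems of $\FF$. Its inverse sends $\cA$ to its \emph{mapping torus} $\{N_\GG(A):A\in\cA\}$.
\end{prop}

\begin{proof}
Let $\cA$ be an invariant malnormal system. Each $N_\GG(A)$ is free-by-cyclic with fiber $A$, and it is self-normalizing because whatever normalizes it also normalizes $A$. The intersection of two distinct normalizers meets $\FF$ trivially, so it is cyclic. Thus the mapping torus is a suspension system. If $A\le B$ with $B$ in another invariant malnormal system, then $N_\GG(A)\le N_\GG(B)$ by malnormality. So both maps preserve order.

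Now let $\cH$ be a suspension system. By Lemma~\ref{lem:fiber}, $\FF$ has finitely many orbits on $\cH$, and the stabilizers $H\cap\FF$ are nontrivial and finitely generated. By the finiteness of double cosets in \S\ref{subsec:ss}, $\FF$ also has finitely many orbits on the $\GG$-set
\[ \{(H,K)\in\cH\times\cH : H\cap K\cap\FF\neq1\}. \]
The stabilizer of such a pair is $H\cap K$. It meets $\ker\pi$ nontrivially, and it has nonzero image under $\pi$ by \eqref{eq:orbits}. So it is not cyclic, and $H=K$. It follows that $H\mapsto H\cap\FF$ is injective, that $N_\GG(H\cap\FF)=H$, and that $\cH_\FF$ is an invariant malnormal system.
\end{proof}

In particular, two suspension systems have a greatest lower bound $\cH\wedge\cK$, and $(\cH\wedge\cK)_\FF=\cH_\FF\wedge\cK_\FF$ for every fiber $\FF$.

\subsection{Free factor systems are canonical}

We use the following case of a theorem of Dicks and Dunwoody.

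\begin{theo}[{\cite[Corollary~5.6]{DD}}]\label{thm:DD}
Let $Q$ be a group, $M$ a $\ZZ Q$-module and $P\le M$ a projective submodule. Every $Q$-invariant coset of $P$ in $M$ is the vertex set of a $Q$-tree with finite edge stabilizers.
\end{theo}

A nonempty suspension system $\cH$ is a $\GG$-set under conjugation. Let $\Delta$ be the kernel of the augmentation $\ZZ[\cH]\to\ZZ$. Call $\cH$ a \emph{factor system} if it is empty or if
\[ \Ext^2_{\ZZ\GG}(\Delta,M)=0\quad\text{for every $\ZZ\GG$-module $M$.} \]
This definition does not mention a fibration.

\begin{prop}\label{prop:ffs}
A suspension system $\cH$ is a factor system if and only if $\cH_\FF$ is a free factor system of $\FF$.
\end{prop}

\begin{proof}
Assume $\cH\neq\emptyset$, and identify it with $\cA=\cH_\FF$ as an $\FF$-set. We show that each condition is equivalent to the projectivity of $\Delta$ over $\ZZ\FF$. For free factor systems this criterion is classical; compare \cite{Dic}.

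Suppose $\cA$ is a free factor system. Take a tree realizing it, with vertex set $V\supseteq\cA$ and edge set $E$. The free module $\ZZ[E]$ is the kernel of $\ZZ[V]\to\ZZ$, so there is an exact sequence
\[ 0\to\Delta\to\ZZ[E]\to\ZZ[V\setminus\cA]\to0. \]
The last term is free, and hence $\Delta$ is projective. Conversely, suppose $\Delta$ is projective. By Theorem~\ref{thm:DD}, the elements of $\ZZ[\cA]$ of augmentation $1$ are the vertices of an $\FF$-tree with trivial edge stabilizers. If $x\neq1$ fixes a vertex $v$, then a nontrivial power of $x$ also fixes an element $A$ of the finite support of $v$. This forces $v=A$. So the nontrivial vertex stabilizers are exactly the members of $\cA$.

Next, $\Delta$ is free as an abelian group, so $\Ext^i_{\ZZ\GG}(\Delta,M)=H^i(\GG;\Hom_\ZZ(\Delta,M))$, and likewise over $\FF$ \cite[III.2.2]{Bro}. Both $\FF$ and $\GG/\FF$ have cohomological dimension one. The Lyndon--Hochschild--Serre spectral sequence thus identifies $\Ext^2$ with a group of coinvariants:
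\begin{equation}\label{eq:wang}
\Ext^2_{\ZZ\GG}(\Delta,M)\cong\Ext^1_{\ZZ\FF}(\Delta,M)_{\GG/\FF}.
\end{equation}
If $\Delta$ is projective over $\ZZ\FF$, this vanishes. For the converse, let $N$ be any $\ZZ\FF$-module and put $M=\ZZ\GG\otimes_{\ZZ\FF}N=\bigoplus_{i\in\ZZ}t^iN$. There are finitely many $\FF$-orbits in $\cA$, with finitely generated free stabilizers. So $\ZZ[\cA]$, $\ZZ$ and hence $\Delta$ are of type $FP_\infty$ over $\ZZ\FF$, and $\Ext^1_{\ZZ\FF}(\Delta,-)$ commutes with direct sums. The right side of \eqref{eq:wang} is then the group of coinvariants of $\bigoplus_i\Ext^1_{\ZZ\FF}(\Delta,t^iN)$ under the shift, which is $\Ext^1_{\ZZ\FF}(\Delta,N)$. If $\cH$ is a factor system, this vanishes for all $N$, so $\Delta$ is projective.
\end{proof}

\section{Group invariance of the number of lamination orbits}\label{sec:number}

Say that $\cH$ \emph{carries} $[\Lambda]\in\cL(\pi)$ if $\cH_\FF$ does. Say that $\GG$ \emph{splits cyclically relative to $\cH$} if it acts on a simplicial tree with cyclic edge stabilizers, without inversions or a global fixed point, so that every member of $\cH$ fixes a vertex.

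\begin{lem}\label{lem:top}
Suppose that $\FF$ is nonabelian and that $\cH$ is maximal among the factor systems other than $\{\GG\}$. The number of orbits in $\cL(\pi)$ not carried by $\cH$ is $0$ if $\GG$ splits cyclically relative to $\cH$, and $1$ otherwise.
\end{lem}

\begin{proof}
By Propositions~\ref{prop:systems} and~\ref{prop:ffs}, $\cA=\cH_\FF$ is maximal among the invariant free factor systems other than $\{\FF\}$. Choose $f\colon\Gamma\to\Gamma$ as in (T1). By maximality, $\Gamma_{K-1}$ represents $\cA$. By (T2), the number in question is $1$ if the top stratum $E_K$ is EG, and $0$ if it is not. In the universal cover of $\Gamma$, collapse each component of the preimage of $\Gamma_{K-1}$. This gives an $\FF$-tree $T_K$ with no global fixed point. Its edge stabilizers are trivial, and its nontrivial vertex stabilizers form $\cA$.

Suppose $E_K$ is not EG. Since $f$ is surjective, the transition matrix of $E_K$ is a permutation matrix. A lift of $f$ therefore induces a $\Phi$-equivariant simplicial map of $T_K$. This map permutes the orbits of edges, which are free. So it is bijective on edges and is an automorphism, and the action on $T_K$ extends to $\GG$. Edge stabilizers meet $\FF$ trivially, so they are cyclic. Each $N_\GG(A)$ with $A\in\cA$ fixes the unique vertex fixed by $A$. After subdividing, we have a cyclic splitting relative to $\cH$.

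Conversely, let $S$ be the tree of such a splitting, which we may take to be minimal. The normal subgroup $\FF$ fixes no vertex, since otherwise it would act trivially and lie in an edge stabilizer. Its minimal subtree is $\GG$-invariant, so it is all of $S$, and $\FF\backslash S$ is finite. By \eqref{eq:orbits}, each edge stabilizer has nonzero image under $\pi$. Being cyclic, it meets $\FF$ trivially. The nontrivial vertex stabilizers in $\FF$ thus form an invariant free factor system, which equals $\cA$ by maximality. Hence there is an $\FF$-equivariant Lipschitz map $S\to T_K$. For each $a\in\FF$, the elements $t^nat^{-n}$ all have the same translation length in $S$, so their translation lengths in $T_K$ are bounded.

This rules out that $E_K$ is EG. If it were, a high iterate of one of its edges would cross some edge of $E_K$ twice in the same direction. That would give a $K$-legal circuit crossing $E_K$, and by (T3) the iterates of this circuit would cross $E_K$ an unbounded number of times.
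\end{proof}

\begin{prop}\label{prop:number}
If $\pi$ and $\pi'$ are fibrations of $\GG$, then $|\cL(\pi)|=|\cL(\pi')|$.
\end{prop}

\begin{proof}
We induct on the rank of $\FF=\ker\pi$, for all groups $\GG$ at once. If one of the two fibers is cyclic, then $\GG$ is virtually abelian. Both fibers are then cyclic, and both sets are empty.

Otherwise, choose $\cH$ maximal among the factor systems other than $\{\GG\}$. It may be empty. The members of $\cH_\FF$ are proper free factors of $\FF$, so $|\cL(\pi_H)|=|\cL(\pi'_H)|$ for each $H\in\cH$ by induction. By \eqref{eq:count}, $\cH$ carries equally many orbits for $\pi$ and for $\pi'$. By Lemma~\ref{lem:top}, the numbers of orbits that it does not carry are also equal.
\end{proof}

\section{Group invariance of the poset of laminations}\label{sec:poset}

\begin{theo}\label{thm:main}
Let $\pi$ and $\pi'$ be fibrations of $\GG$. There is a unique bijection $\beta\colon\cL(\pi)\to\cL(\pi')$ such that every suspension system carries $[\Lambda]$ if and only if it carries $\beta[\Lambda]$. This bijection is an order-isomorphism.

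Consequently, every isomorphism $\theta\colon M(\phi)\to M(\psi)$ induces an order-isomorphism $\theta_*\colon\cL^+_\phi\to\cL^+_\psi$, compatibly with composition.
\end{theo}

\begin{proof}
For a suspension system $\cH$, let $D(\cH)\subseteq\cL(\pi)$ and $D'(\cH)\subseteq\cL(\pi')$ be the sets of orbits that it carries. Applying Proposition~\ref{prop:number} to the members of $\cH$ and using \eqref{eq:count}, we get $|D(\cH)|=|D'(\cH)|$. By \eqref{eq:meet}, both $D$ and $D'$ take meets to intersections. Therefore
\begin{align*}
D(\cH)\subseteq D(\cK)&\iff|D(\cH\wedge\cK)|=|D(\cH)|\\
&\iff|D'(\cH\wedge\cK)|=|D'(\cH)|\iff D'(\cH)\subseteq D'(\cK).
\end{align*}
By Corollary~\ref{cor:downsets}, the rule $D(\cH)\mapsto D'(\cH)$ is thus a well-defined order-isomorphism from the lattice of down-sets of $\cL(\pi)$ to that of $\cL(\pi')$.

We finish as in Birkhoff's representation theorem \cite{Bir}. In a finite poset, the sets $p^\downarrow=\{q: q\le p\}$ are exactly the nonempty down-sets that are not unions of two smaller down-sets. So the lattice isomorphism sends $p^\downarrow$ to $(\beta p)^\downarrow$ for an order-isomorphism $\beta$. Moreover,
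\[ p\in D(\cH)\iff p^\downarrow\subseteq D(\cH)\iff(\beta p)^\downarrow\subseteq D'(\cH)\iff\beta p\in D'(\cH). \]
This property determines $\beta$, because down-sets separate points.

Given $\theta$, let $\pi'$ be the pullback of the standard fibration of $M(\psi)$. Then $\theta$ identifies $\cL(\pi')$ with $\cL^+_\psi$, and $\beta$ becomes $\theta_*$. Compatibility with composition follows from uniqueness.
\end{proof}

We recall the supporting systems of \cite[\S3.2]{DGGMU}. Let $\cN^\perp$ be the meet of the systems $\cN[\Lambda']$ with $[\Lambda']\nsubseteq[\Lambda]$. A free factor system of $\cN^\perp$ is a malnormal system $\cB\sqsubseteq\cN^\perp$ whose members inside each $N\in\cN^\perp$ form a free factor system of $N$. The \emph{supporting system} $\cS[\Lambda]$ is the smallest one that carries $[\Lambda]$. It is invariant by uniqueness. Let $\cM[\Lambda]$ and $\cH[\Lambda]$ be the mapping tori of $\cN[\Lambda]$ and $\cS[\Lambda]$.

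\begin{coro}\label{cor:canonical}
For every $[\Lambda]\in\cL^+_\phi$, the isomorphism $\theta$ sends $\cM[\Lambda]$ to $\cM(\theta_*[\Lambda])$ and $\cH[\Lambda]$ to $\cH(\theta_*[\Lambda])$.
\end{coro}

\begin{proof}
By Proposition~\ref{prop:na}(2), $\cM[\Lambda]$ is the largest suspension system that does not carry $[\Lambda]$. The mapping torus $\cM^\perp$ of $\cN^\perp$ is the meet of the $\cM[\Lambda']$ with $[\Lambda']\nsubseteq[\Lambda]$. By Proposition~\ref{prop:ffs}, $\cH[\Lambda]$ is the smallest suspension system $\cK\sqsubseteq\cM^\perp$ that carries $[\Lambda]$ and whose members inside each $H\in\cM^\perp$ form a factor system of $H$. These descriptions are preserved by $\theta$ and $\theta_*$.
\end{proof}

The \emph{height} of an element of a finite poset is the largest size of a chain that has it at the top.

\begin{coro}\label{cor:depth}
The depth $\delta(\phi)$ is a commensurability invariant of $M(\phi)$. More precisely, so is the set of heights of the maximal elements of $\cL^+(\phi)$.
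\end{coro}

\begin{proof}
When a group acts on a finite poset, the quotient map is strictly increasing, and every chain lifts with any prescribed lift of its top element. So the quotient map preserves heights, and an element is maximal exactly when its image is. We may therefore use $\cL^+_\phi$ in place of $\cL^+(\phi)$. By Theorem~\ref{thm:main}, the set of heights in question depends only on $\GG$.

It remains to compare $\GG$ with a subgroup $H$ of finite index. By passing to the normal core, we may assume that $H$ is normal. By Lemma~\ref{lem:restrict}, $\pi$ and $\pi_H$ have the same expanding lines. For such a line $\ell$, the set $\overline{\GG\ell}$ is the union of the finitely many $\GG$-translates of $\overline{H\ell}$. Hence $\cL(\pi)$ is the quotient of the poset $\cL(\pi_H)$ by $\GG/H$, and the first paragraph applies again.
\end{proof}

A quotient map need not send maximal chains to maximal chains. This is why the depth spectrum behaves differently.

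\begin{example}\label{ex:spectrum}
Let $\FF$ have basis $x,a_1,b_1,a_2,b_2,a_3,b_3$, and define an automorphism $\Phi$ by
\[ x\mapsto x,\qquad a_i\mapsto a_iw_ib_i,\qquad b_i\mapsto b_ia_iw_ib_i,\qquad\text{where } w_1=1,\ w_2=b_1,\ w_3=b_2xb_1x^{-1}. \]
No cancellation occurs when a generator is iterated. The induced map of the rose is a relative train track map with three EG strata $\{a_i,b_i\}$. The lamination $\Lambda_i$ consists of the lines all of whose segments occur in words $\Phi^n(b_i)$. Thus $\Lambda_1\subset\Lambda_2\subset\Lambda_3$, and the depth spectrum is $\{3\}$.

Take the double cover given by the exponent sum of $x$ modulo $2$, and the lift of the map that fixes both vertices. Its mapping torus has index two in $M(\phi)$. There are six EG strata $\{a_i^j,b_i^j\}$, where $j\in\{0,1\}$ labels the vertex, with laminations $\Lambda_i^j$. Among these strata, the iterates of $b_1^j$ cross only that of $b_1^j$. The iterates of $b_2^j$ cross those of $b_2^j$ and $b_1^j$. The iterates of $b_3^j$ cross those of $b_3^j$, $b_2^j$, $b_1^j$ and $b_1^{1-j}$. So the inclusions are exactly
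\[ \Lambda_1^j\subset\Lambda_2^j\subset\Lambda_3^j\qquad\text{and}\qquad\Lambda_1^{1-j}\subset\Lambda_3^j . \]
The chain $\Lambda_1^1\subset\Lambda_3^0$ is maximal, and the depth spectrum is $\{2,3\}$. In both groups every lamination is fixed by the monodromy, so it makes no difference whether one uses laminations or their orbits.
\end{example}

\appendix
\section{Attracting laminations and expanding lines}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:expanding}]
Let $\ell$ be expanding for $g$. The map $\partial^2\FF\to\FF\backslash\partial^2\FF$ is open and continuous, so the image of a basin is a neighborhood $V$ as in the definition of a generic line. If $\ell$ were the axis of $a$, then $g$ would commute with $a$, since it fixes both ends of $\ell$. The map $h$ would then move the points of $\ell$ a bounded distance, and the ends would not be attracting. So $\ell$ is generic.

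Conversely, let $\Lambda$ be an attracting lamination. Replace $\phi$ by a power that fixes $\Lambda$, take a relative train track map $f$, and let $E_r$ be the stratum of $\Lambda$. We recall the generic line constructed in the proof of \cite[Lemma~3.1.9]{BFH}. Choose a lift $e$ of an edge of $E_r$ and a lift $h$ of some $f^m$ such that $h_\#(e)=\gamma e\gamma'$, where $\gamma$ and $\gamma'$ both cross lifts of edges of $E_r$. The increasing union $\ell$ of the paths $h^n_\#(e)$ is an $r$-legal generic line with $\overline{\FF\ell}=\Lambda$. Its ends are fixed by the element $g\in\pi^{-1}(m)$ that corresponds to $h$.

Weight the edges of $E_r$ by a Perron--Frobenius eigenvector with eigenvalue $\lambda>1$, and give the other edges weight zero. Let $p\in\ell$ lie at weight $w$ from $e$. By (T3) and bounded cancellation, $h(p)$ is within bounded distance of a point of $\ell$ on the same side of $e$, at weight $\lambda^mw+O(1)$. As $w\to\infty$ at both ends of $\ell$, both ends are attracting for $g$.
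\end{proof}

The other two proofs use a familiar recurrence argument (compare \cite{Fur}). Let $\ell$ be birecurrent, let $\sigma=\sigma_0$ be a segment of $\ell$, and let $\rho\subset\ell$ be a ray. Inductively choose $x_j\in\FF$ with $x_j\sigma_{j-1}\subset\rho$, and a segment $\sigma_j\subset\ell$ containing $\sigma_{j-1}$ and $x_j\sigma_{j-1}$. Then $x_j\cdots x_i\sigma\subset\rho$ whenever $i\le j$. This has two consequences.
\begin{enumerate}
\item[(R1)] Every finite index subgroup $A\le\FF$ contains an element $x$ with $x\sigma\subset\rho$, because two of the cosets $Ax_j\cdots x_1$ coincide.
\item[(R2)] Some $x\in\FF$ sends $\sigma$ into $\rho$ and preserves its direction along $\ell$, because one of $x_1$, $x_2$ and $x_2x_1$ does.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:restrict}]
Put $A=H\cap\FF$ and let $\ell\in\partial^2A$. For $g\in H$, an end of $\ell$ is attracting in $A$ exactly when it is attracting in $\FF$. Birecurrence for $A$ implies birecurrence for $\FF$. So an expanding line for $\pi_H$ is expanding for $\pi$.

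Conversely, let $\ell$ be expanding for $\pi$, with attracting element $g$. If $H$ has finite index, then a positive power of $g$ lies in $H$, and $\ell$ is birecurrent for $A$ by (R1). Suppose instead that $H=N_\GG(A)$ with $A\in\cA$. Since $g$ fixes $\ell$ and permutes the disjoint sets $\partial^2B$ for $B\in\cA$, we have $g\in H$. If $x\in\FF$ sends a sufficiently long segment of $\ell$ into $\ell$, then $xT_A$ and $T_A$ have a long overlap, so $x\in A$. Hence $\ell$ is birecurrent for $A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Write $[\Lambda]=\overline{\GG\ell}$, where the ends $X,Y$ of $\ell$ are attracting for $g$ and $k=\pi(g)>0$. Apply (R2) to a long segment $\sigma$ and a ray disjoint from it, and let $a=x^{-1}\neq1$. Then $a\ell$ runs through $\sigma$ in the same direction as $\ell$, so $aX\in U_X$ and $aY\in U_Y$. For $a_n=g^nag^{-n}$ it follows that $a_nX\to X$ and $a_nY\to Y$. Hence $a_n\ell$ and $\ell$ share, with matching directions, segments $\tau_n$ that exhaust $\ell$.

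Thus $a_n$ sends the segment $a_n^{-1}\tau_n$ of $\ell$ to $\tau_n$ and preserves its direction. The convex hull $I_n\subset\ell$ of these two segments therefore lies on the axis of $a_n$, and its length is $|\tau_n|$ plus the translation length of $a_n$. So the axis contains $\tau_n$, and each of its segments of length at most $|\tau_n|$ has a translate in $I_n$. It follows that, modulo $\FF$, the axes of the $a_n$ accumulate on exactly $\overline{\FF\ell}$. Since $a_n$ is conjugate in $\FF$ to $\Phi^{kn}(a)$, we conclude that
\[ L(a)=\bigcup_{i=0}^{k-1}t^i\,\overline{\FF\ell}=[\Lambda]. \qedhere \]
\end{proof}

\end{document}
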